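\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}_\Sigma}

\begin{document}

\begin{center}
{\Large\bf Scalar curvature and non-collapse at a finite distance\\ in dimension three.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p>3/2$. We prove that on a complete three-manifold with scalar curvature bounded below and Ricci curvature bounded in $L^p$ on unit balls, the volume radius decays at most exponentially with the distance from a non-collapsed point. If the scalar curvature is non-negative, a bound on the total volume can replace the distance. If it is uniformly positive, neither is needed. This settles two conjectures of Reiris and gives a compactness theorem with complete limits. The proof rests on an inequality for surfaces whose mean curvature is prescribed by the logarithm of the volume radius.
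\end{abstract}

\tableofcontents

\section{Introduction.}

By the Bishop--Gromov inequality, a lower bound on the Ricci curvature carries non-collapse from one point to all points at a bounded distance. This property is lost when the curvature is only bounded in $L^p$. For example, D.~Yang's metrics $dx^2+(\epsilon+x^2)^4(d\theta_1^2+d\theta_2^2)$ on $[-1,1]\times T^2$ have bounded $L^2$ curvature, and as $\epsilon\to0$ they collapse at $x=0$ but not at $x=1$. What survives is non-collapse over distances that are short in terms of the $L^p$ norm \cite{Y,PW}, and a convergence theory whose limits may be incomplete \cite{Y,A}.

Reiris observed that in such examples the scalar curvature $R$ tends to $-\infty$. In \cite{R1} he proved non-collapse at a finite distance for stable minimal surfaces in three-manifolds with $R\ge R_0$. In \cite{R2} he conjectured that $R\geq R_0$ restores the property for the three-manifold itself, for every $p>3/2$, in three forms according to the sign of $R_0$. His Conjecture 1 concerns compact manifolds with a global $L^p$ bound, and his Conjecture 3 concerns complete manifolds with a uniform local bound. He reports there a proof, by stable minimal tubes, of the case $R_0>0$ of Conjecture 1. We know of no proof of the other cases. The closest recent result is that of Dong and Song \cite{DS}, for asymptotically flat manifolds with $R\ge0$ whose mass is small compared with the curvature norm.

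We prove both conjectures, in all three cases and for all $p>3/2$. The central statement is Theorem \ref{T2}. If $R\ge R_0$, the $L^p$ norm of $Ric$ on unit balls is bounded, and the volume radius $r$ is bounded below at one point $o$, then
\[
r(x)\ge c\,e^{-C\,d(o,x)}\qquad\text{for all }x.
\]
No smallness is assumed. We do not settle Conjecture 2 of \cite{R2}, in which the non-collapsed point is replaced by a lower bound on the total volume.

The difficulty lies in distances. A scalar curvature bound does not prevent short cuts \cite{LNN,KX}, and an $L^p$ bound says little where the volume element is small. We sweep the thin region by a nested family of $\mu$-bubbles \cite{G,CL} with mean curvature roughly $\log r-\tau$. On such a surface the normal derivative of $\log r$ is essentially a principal curvature, so the second variation can absorb it. The outcome is a lower bound for the speed of the family. This is the main inequality, stated in Section \ref{S2} and proved in the last section. It shows that a cusp cannot be crossed quickly. In Section \ref{S3} we combine it with a localized form of the concavity argument for isoperimetric profiles \cite{BP,B} to prove the conjectures.

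\subsection{Notation.}

Ambient manifolds are smooth, connected, complete and three-dimensional. We write $|F|$ and $P(F)$ for volume and perimeter, and $V(y,s)=|B(y,s)|$. For $\Sigma=\partial E$ we denote by $n$ the outer normal, by $A$ the second fundamental form, by $H=\dv n$ the mean curvature and by $K$ the Gaussian curvature. The \emph{volume radius} is
\[
r(y)=\sup\{t\le1:\ V(y,s)\ge s^3\ \text{for all }s\le t\}.
\]
If $r(y)<1$ then $V(y,r(y))=r(y)^3$. We use two known facts, valid for $p>3/2$.

\medskip
\noindent(A) (Petersen--Wei \cite[Theorem 1.1]{PW}.) For $s<t$,
\[
\Big(\frac{V(y,t)}{t^3}\Big)^{\frac1{2p}}\le\Big(\frac{V(y,s)}{s^3}\Big)^{\frac1{2p}}+C(p)\Big(t^{2p-3}\int_{B(y,t)}|Ric|^p\Big)^{\frac1{2p}}.
\]

\noindent(B) (Yang \cite{Y}; see also \cite{Pe} and \cite[\S2.1]{DS}.) If $V(y,1)\ge v>0$ and $\int_{B(y,1)}|Ric|^p$ is small in terms of $v$ and $p$, then the $W^{2,p}$ harmonic radius at $y$ is bounded below. With (A) this gives the following. If $V(y_k,1)\ge v$ and $\int_{B(y_k,t)}|Ric|^p\to0$ for every $t$, then a subsequence of $(M_k,g_k,y_k)$ converges to a complete flat manifold, in $W^{2,p}$ and in $C^\alpha$ on compact sets.

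\medskip
In particular, under an $L^p$ bound, lower bounds for $r$, for the harmonic radius and for the volume radius of \cite{R2} are equivalent.

A set $E$ is \emph{$\Lambda$-minimizing} in $B$ if $P(E;B)\le P(F;B)+\Lambda|E\triangle F|$ whenever $E\triangle F\Subset B$. We use the standard compactness, density and regularity theory of such sets \cite{M}, and take their open representatives. We also use that in a H\"older continuous metric a boundary with small excess is a $C^{1,\alpha}$ graph, with estimates \cite{S}. Here and below $\alpha=\alpha(p)>0$ is small.

\section{The main inequality.}\label{S2}

In this section and in Section \ref{S4}, $M$ is oriented, $3/2<p\le2$, and
\begin{equation}\label{N}
R\ge-1,\qquad\int_{B(y,1/\varepsilon)}|Ric|^p\le\varepsilon\quad\text{for all }y,
\end{equation}
where $\varepsilon=\varepsilon(p)$ is small. The general case is reduced to this one in Section \ref{S3}. Constants $c,C$ depend only on $p$ and are called \emph{numeric}. We write $a\approx b$ if $c\le a/b\le C$.

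\subsection{Necks and tubes.}

\begin{Proposition}\label{P1}\hfill
\begin{enumerate}
\item $V(y,t)\le Ct^3$ for $t\le1/\varepsilon$. The ball $B(y,c\,r(y))$ lies in a coordinate patch in which $g$ is within a factor $2$ of the Euclidean metric.
\item For every $T$ there is $C_T$ such that $C_T^{-1}\le r/r(y)\le C_T$ on $B(y,Tr(y))$, provided that either $\varepsilon$ or $r(y)$ is small in terms of $T$.
\item For every $c_0>0$ there is $c_1>0$ such that $s\le c_1$ and $V(y,s)\ge c_0s^3$ imply $r(y)\ge c_1s$.
\end{enumerate}
Orientability is not needed here.
\end{Proposition}

\begin{proof}
The volume bound is (A) with $s\to0$. The coordinate patch, the lower bound in item 2, and item 3 follow by contradiction from (B), after scaling $r(y)$ or $s$ to $1$. For the upper bound in item 2, let $y'\in B(y,Tr(y))$ have $r(y')\ge Tr(y)$. Then $y\in B(y',r(y'))$, and we apply the lower bound at $y'$ with $T=1$.
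\end{proof}

We fix $\varepsilon$ so that item 2 holds for the finitely many numeric values of $T$ needed below. Item 1 gives the usual density estimate: if $z\in\partial E$, $s\le r(z)$ and $E$ is $s^{-1}$-minimizing in $B(z,s)$, then
\begin{equation}\label{dens}
P(E;B(z,s))\ge cs^2.
\end{equation}

A \emph{model} is a flat manifold $N=\R^3/\Gamma=S\times\R$, where $\Gamma\subset\R^2\times\{0\}$ is a non-trivial discrete group of translations. Thus $S$ is a cylinder or a torus. A \emph{chart at $y$ of size $T$ and error $\eta$} is a smooth embedding of $B_N(0,T)$ into $M$, sending $0$ to $y$, under which $r(y)^{-2}g$ differs from the flat metric by at most $\eta$ in $W^{2,p}\cap C^0$. If $r(y)<1$, $T\geq2$ and $\eta$ is small, the identity $V(y,r(y))=r(y)^3$ forces the length $\ell$ of a shortest vector of $\Gamma$ to lie in $[1/4,2]$.

For $T\ge10$, the \emph{box of size $T$} in $N$ is $S'\times(-T,T)$. Here $S'=S$ if $\operatorname{diam}S\le2T$. Otherwise $S'$ is the $T$-neighbourhood of the shortest closed geodesic through $0$, which is a flat cylinder. The box lies between the balls of radii $T$ and $3T$, and the boxes of a given size form a compact family.

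A point $z$ of a surface $\Sigma$ is a \emph{$\delta$-neck} if $r(z)\le\delta$ and there is a chart at $z$ of size $1/\delta$ and error $\delta$ with two properties. In it, $\Sigma$ is the graph of a function on $S$ of $C^{1,\alpha}$ norm at most $\delta$. On its image, $0.9\le r/r(z)\le1.1$.

\begin{Proposition}\label{P2}
For every $\delta>0$ there is $\delta'>0$ with the following property. If $z\in\partial E$, $r(z)\le\delta'$, and $E$ is $(\delta'/r(z))$-minimizing in $B(z,r(z)/\delta')$, then $z$ is a $\delta$-neck of $\partial E$.
\end{Proposition}

\begin{proof}
Scale a sequence of counterexamples so that $r(z)=1$. By (B) the manifolds subconverge to an oriented flat manifold $N$ with $V(z,1)=1$. The sets subconverge to a perimeter minimizing set $E_\infty$ with $z\in\partial E_\infty$. Its boundary is a complete two-sided stable minimal surface, hence totally geodesic \cite{FS}. So it lifts to a locally finite family of parallel planes in $\R^3$.

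There is only one plane. Otherwise $N\setminus\partial E_\infty$ has a component $W$ covered by a slab of some width $a$. Put $f(t)=|W\cap B(z,t)|$. Adding $W\cap B(z,t)$ to $E_\infty$, or removing it, shows that $\partial W\cap B(z,t)$ has area at most $f'(t)$. Hence $f(t)\le af'(t+a)$ and $f$ grows exponentially, which is impossible in a flat manifold.

The deck group therefore preserves a half-space. It also preserves the orientation and acts freely, so it consists of translations parallel to the plane. It is non-trivial because $V(z,1)=1$. Thus $N$ is a model, and by \cite{S} the boundaries converge to $S\times\{0\}$ as $C^{1,\alpha}$ graphs. In $N$ the ratio $V(\cdot,s)/s^3$ is independent of the centre, non-increasing, and strictly decreasing near $s=1$. So $r\to1$ locally uniformly, and the points $z$ were eventually $\delta$-necks.
\end{proof}

\begin{Proposition}\label{P3}
For every $\delta>0$ there is $T\geq1$ with the following property. Suppose that $s\le r(z)$, $Ts\le1$, that $E$ minimizes $P(E)-\int_Eh$ in $B(z,Ts)$, and that $h\ge\delta/s$ there. Then $z\in E$.
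\end{Proposition}

\begin{proof}
Let $f(t)=|B(z,t)\setminus E|$. Comparison with $E\cup B(z,t)$ gives $f'\ge P(E;B(z,t))+\delta f/s$. In particular $P(B(z,t)\setminus E)\le2f'$. If $z\notin E$, the isoperimetric inequality in $B(z,c\,r(z))$ then gives $f(s)\ge cs^3$. Hence $cs^3e^{\delta(T-1)}\le f(Ts)\le CT^3s^3$, which fails for large $T$.
\end{proof}

From now on $T_0=10^5$, the number $\delta_0$ is a small numeric constant, and $\delta'$ is the number that Proposition \ref{P2} assigns to $\delta_0$.

\begin{Proposition}\label{P4}
Suppose that all points of $\Sigma\cap B(z,L)$ are $\delta_0$-necks with $r\le L/C$. Then there is a conformal immersion of a cylinder $\cA=[-k_1,k_2]\times\R/2\pi\mathbb Z$ into $\Sigma\cap B(z,L)$, with induced metric $e^{2\omega}(dx^2+d\theta^2)$, that has the properties below. We write $d\mu=e^{-\omega}dA$, $Q_k=\{k\le x\le k+1\}$, $Q_k^*=\{|x-k|\le C\}$ and $r_k=\sup_{Q_k}r$.
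\begin{enumerate}
\item $e^\omega\approx r$ and $\mu(\cA)\approx\sum r_k\approx L$. Each block $Q_k$ is immersed with bounded multiplicity, and $z\in Q_0$.
\item There is a Lipschitz function $\zeta=\zeta(x)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/L$. It equals $1$ on a run of blocks that contains $Q_0$ and has $\mu$-measure at least $cL$. If $\zeta\not\equiv0$ on $Q_k$ then $Q_k^*\subset\cA$.
\item If $\zeta\not\equiv0$ on $Q_k$ and $y\in Q_k$, then $\Sigma\cap B(y,T_0r(y))$ carries a unit tangent field $e$ with
\[
\int_{\Sigma\cap B(y,T_0r(y))}(|A|^2+|\nabla^\Sigma e|^2)\,dA\le\int_{Q_k^*}(|A|^2+|\nabla\omega|^2)\,dA.
\]
\item For every positive function $\phi=e^u$ on $\cA$,
\begin{equation}\label{tube}
\int\zeta^2\Big(\frac{-\Delta\phi+K\phi}{\phi}+\frac14|\nabla u|^2+\frac14|\nabla\omega|^2\Big)d\mu\le8\int|\nabla\zeta|^2d\mu.
\end{equation}
\end{enumerate}
Consequently there is $\psi\ne0$, compactly supported in $\Sigma\cap B(z,L)$, with
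\begin{equation}\label{small}
\int|\nabla\psi|^2+K\psi^2\le CL^{-2}\int\psi^2.
\end{equation}
\end{Proposition}

\begin{proof}
Put $T=100T_0$. Suppose first that the component of $\Sigma$ through $z$ contains a point of $B(z,L)$ whose model has $\operatorname{diam}S\le2T$. After scaling, this component is $C^\alpha$-close to a member of a compact family of flat tori. By Schauder theory its metric is a bounded conformal multiple of a flat metric from such a family. We take for $\cA$ a piece of the cyclic cover to which a shortest closed geodesic lifts.

Otherwise every point of that component in $B(z,L)$ is the centre of an embedded cylinder in $\Sigma$. After scaling, this cylinder is $C^\alpha$-close to $S^1\times(-T,T)$, with circumference in $[1/4,2]$. Start at $z$ and take as next centre a point at distance $T/4$ along the axis. The new central circle is short and essential, so it is isotopic to the old one, and the two cylinders overlap in a cylinder. Continue in both directions, gluing each cylinder to the previous one, until each side has length between $L/20$ and $L/10$. This takes finitely many steps, since $r$ is bounded below on compact sets.

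Uniformize the resulting immersed annulus. On each of our cylinders the uniformizing coordinate is an injective conformal map into $\R\times S^1$ that is non-trivial on $\pi_1$. Koebe's distortion theorem and Schauder estimates give $e^\omega\approx r$ on the middle half of the cylinder. We discard the two ends of the annulus.

In both cases $\mu(Q_k)\approx r_k$. Item 2 holds for a piecewise linear $\zeta$ with increments $O(r_k/L)$. Item 3 holds with $e=e^{-\omega}\partial_x$, for which $|\nabla^\Sigma e|=|\nabla\omega|$.

For item 4, $K=-\Delta\omega$ gives $(-\Delta\phi+K\phi)/\phi=-\Delta(u+\omega)-|\nabla u|^2$. The integral of this function against $\zeta^2d\mu$ equals
\[
\int\Big(2\zeta\nabla\zeta\cdot\nabla(u+\omega)-\zeta^2\big(|\nabla u|^2+\nabla u\cdot\nabla\omega+|\nabla\omega|^2\big)\Big)d\mu.
\]
The inner bracket is at least $\frac12(|\nabla u|^2+|\nabla\omega|^2)$, and (\ref{tube}) follows by Young's inequality. To get (\ref{small}), apply (\ref{tube}) to the first eigenfunction of $-\Delta+K$ on a compact domain whose interior contains the image of $\cA$.
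\end{proof}

\subsection{Prescribing the mean curvature by the volume radius.}

Given a function $w$ on $M$ and $\beta\in(0,1/2)$, put
\[
\Phi(t)=t+\beta^{-1}(1-e^{-\beta t}),\qquad h_\tau=\Phi(w-\tau).
\]
We write $\Phi'$ for $\Phi'(w-\tau)$. If $E$ minimizes $P(E)-\int_Eh_\tau$, then $\Sigma=\partial E$ is smooth and $H=h_\tau$. Suppose that $E$ moves with outward speed $\phi$ as $\tau$ decreases. Linearize $H=h_\tau$ and use the Gauss equation $|A|^2+Ric(n,n)=\frac12(R+|A|^2+H^2)-K$. This gives
\begin{equation}\label{lapse}
-\Delta\phi+K\phi=\Big(\tfrac12(R+|A|^2+H^2)+\Phi'\,\partial_nw\Big)\phi+\Phi'.
\end{equation}

\begin{Theorem}\label{T1}
There are numeric constants $\beta$ and $\tau_0\le-1$, and smooth functions $w$ and $\cR\ge0$ on $M$, with
\begin{equation}\label{wR}
|w-\log r|\le C,\qquad\int_W\cR\le C\int_{B(W,C)}|Ric|^p\quad\text{for every }W\subset M,
\end{equation}
such that the following holds. Let $\tau\le\tau_0$, and let $E$ minimize $P(E)-\int_Eh_\tau$ in $B(z,2)$.
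\begin{enumerate}
\item If $r(z)=1$ then $z\in E$.
\item If $z\in\Sigma=\partial E$ and $\phi>0$ solves (\ref{lapse}) on $\Sigma\cap B(z,1)$, then
\begin{equation}\label{main}
\frac1{r(z)^2}\int_{\Sigma\cap B(z,Cr(z))}\phi\,dA+\int_{\Sigma\cap B(z,1)}\cR\,\phi\,dA\ge c.
\end{equation}
\end{enumerate}
\end{Theorem}

So either the surface moves at a definite speed near $z$, or it sweeps out a definite amount of curvature. Inequality (\ref{tube}) plays here the role that Castillon's inequality \cite{C} plays in \cite{R1}. The sets that we use next are, up to the function $\Phi$, the level sets of a total variation regularization of $w$. For Lipschitz estimates on such regularizations in Euclidean space see \cite{CCN}.

\subsection{A consequence of Theorem \ref{T1}.}

\begin{Proposition}\label{P5}
Put $a=\beta/3$ and suppose that $r(o)=1$. For every $x\in M$ there is $\kappa$ with $c\,e^{-Cd(o,x)}\le\kappa\le1$ such that
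\begin{equation}\label{poly}
P(F)\ge\kappa|F|^{1-a}\qquad\text{whenever }F\Subset B(x,3),\ |F|\le\kappa.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Omega\supset B(o,d(o,x)+10)$ be a bounded smooth domain. For each $\tau\le\tau_0$ choose a minimizer $E_\tau\subset\Omega$ of $P(E;\Omega)-\int_Eh_\tau$. We have $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$, and $h_\tau$ is strictly decreasing in $\tau$. Hence $E_\tau$ decreases as $\tau$ increases. By Theorem \ref{T1}, $o\in E_\tau$.

\emph{Step 1: the speed.} Let $f\ge0$ be continuous. We claim that for almost every $\tau$ there is a positive solution $\phi$ of (\ref{lapse}) on $\Sigma_\tau=\partial E_\tau\cap\Omega$ with
\begin{equation}\label{sweep}
\int_{\Sigma_\tau}f\phi\,dA\le-\frac d{d\tau}\int_{E_\tau}f.
\end{equation}
Take $\tau$ at which the monotone functions $|E_\tau|$ and $\int_{E_\tau}f$ are differentiable. As $s\downarrow0$, the surfaces $\Sigma_{\tau-s}$ converge smoothly on compact sets to $\Sigma_\tau$. They are normal graphs of functions $\phi_s\ge0$, and $\phi_s/s$ is locally bounded in $L^1$. This quotient solves a linear equation whose coefficients converge to those of (\ref{lapse}). By the Harnack inequality and Schauder estimates it subconverges to a solution $\phi\ge0$ of (\ref{lapse}), which satisfies (\ref{sweep}). Since $\Phi'>0$, $\phi$ has no zeros.

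\emph{Step 2: crossing a geodesic.} Let $\gamma$ be a minimizing geodesic, of length $L$, from $o$ to a point $x'\in B(x,3)$. Put $t_0=0$, $r_j=r(\gamma(t_j))$ and $t_{j+1}=t_j+r_j$, as long as $t_j\le L$. Then $\sum r_j\le L+1$. Let
\[
f=\sum_jr_j^{-2}\psi_j+\psi\,\cR,
\]
where $\psi_j$ is a cut-off function equal to $1$ on $B(\gamma(t_j),C'r_j)$ and supported in the double ball, and $\psi$ equals $1$ on $B(\gamma,1)$ and is supported in $B(\gamma,2)$. By Proposition \ref{P1}, (\ref{N}) and (\ref{wR}), we have $\int f\le C(L+1)$.

If $x'\notin E_\tau$, then $\Sigma_\tau$ meets $\gamma$. For a large numeric $C'$, inequalities (\ref{main}) and (\ref{sweep}) then give $-\frac d{d\tau}\int_{E_\tau}f\ge c$ for almost every such $\tau$. So these values of $\tau$ form an interval of length at most $C(L+1)$. We conclude that
\[
B(x,3)\subset E_\tau\qquad\text{for }\tau=\tau_0-C(d(o,x)+1).
\]

\emph{Step 3: the inequality.} For this $\tau$ and $F\Subset B(x,3)$, comparison of $E_\tau$ with $E_\tau\setminus F$ gives
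\[
P(F)\ge-\int_Fh_\tau\ge\int_F\big(c\,(e^\tau/r)^\beta-C|\tau|\big).
\]
Put $s=C|F|^{1/3}$ with $C$ large. The relative isoperimetric inequality in balls of radius $cs$, available by Proposition \ref{P1}, gives $|F\cap\{r>s\}|\le CsP(F)$. Suppose that $s\le ce^{2\tau}$. Then $|\tau|s\le1$, and on $\{r\le s\}$ the integrand above is at least $c(e^\tau/s)^\beta$. Hence $|F\cap\{r\le s\}|\le C(se^{-\tau})^\beta P(F)$. Adding the two estimates gives (\ref{poly}) with $\kappa=ce^{6\tau}$.
\end{proof}

\section{Applications.}\label{S3}

In this section we fix $p>3/2$, $R_0\in\R$ and $\Lambda,r_0>0$, and consider complete pointed three-manifolds with
\begin{equation}\label{H}
R\ge R_0,\qquad\int_{B(y,1)}|Ric|^p\le\Lambda\ \text{ for all }y,\qquad r(o)\ge r_0.
\end{equation}

In the proofs we may assume the setting of Section \ref{S2}, with $r(o)=1$. If $p>2$, then (A) bounds $V(y,1)$ and H\"older's inequality reduces us to $p=2$. Multiplying $g$ by a large constant then gives (\ref{N}) and $r(o)=1$. If $M$ is not orientable we work on the orientation cover, where volumes of balls and curvature integrals grow by at most a factor $2$. We return to $M$ by item 3 of Proposition \ref{P1}.

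\subsection{The volume radius at a finite distance.}\label{S31}

\begin{Theorem}\label{T2}
There are $c,C>0$, depending only on $p,R_0,\Lambda,r_0$, such that (\ref{H}) implies $r(x)\ge c\,e^{-Cd(o,x)}$ for all $x\in M$.
\end{Theorem}

It remains to improve the exponent in (\ref{poly}) to $2/3$. For a small numeric $\eta_0$ and for $m_0\in(0,1)$, put
\[
I(m)=\eta_0\,m^{2/3}(1+m/m_0)^{-1/60}.
\]
A direct computation shows that $I$ is increasing and concave, and that
\[
0.65\le mI'/I\le2/3,\qquad-II''\le0.55\,I'^2,\qquad I(m)\le m_0^{1/60}m^{13/20}.
\]

Let $0\le t\le1$ be smooth, let $k$ be an integer, and put $m(F)=\int_Ft^k$. Suppose that $F$ minimizes $P(F)-I(m(F))$ in some class, and that the minimum is negative. Write $P=P(F)$, $m=m(F)$ and $\lambda=I(m)/m$. Then
\begin{equation}\label{lam}
P\le I(m)=\lambda m,\qquad\lambda^2P\le\eta_0^3.
\end{equation}
Let $B$ be a ball in which all changes of $F$ remain in the class. By the concavity of $I$, the set $F$ is $(\lambda\sup_Bt^k)$-minimizing in $B$. So $\Sigma=\partial F$ is smooth there, with $H=h:=I'(m)t^k$. The second variation is
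\[
\int_\Sigma|\nabla\psi|^2-(|A|^2+Ric(n,n)+\partial_nh)\psi^2\ \ge\ I''(m)\Big(\int_\Sigma t^k\psi\Big)^2.
\]
By Cauchy--Schwarz and $P\le I(m)$, the right side is at least $-0.55\int H^2\psi^2$. With the Gauss equation and $|A|^2\ge H^2/2$ we obtain
\begin{equation}\label{stab}
\int_\Sigma|\nabla\psi|^2+K\psi^2\ge\int_\Sigma\Big(\frac R2+\frac{H^2}5-|\nabla h|\Big)\psi^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\kappa$ and $a$ be as in Proposition \ref{P5}, and fix an integer $k\ge1/a$. Let $t$ equal $1$ on $B(x,1)$, be supported in $B(x,2)$, and satisfy $|\nabla t|\le2$. We choose in this order a large numeric $T$, a small numeric $\eta_0$, and $m_0=(c\kappa)^C$ with $c$ small and $C$ large. We claim that
\begin{equation}\label{iso}
P(F)\ge I(m(F))\qquad\text{for all }F\subset\overline B(x,5/2)\text{ with }|F|\le\kappa.
\end{equation}
This proves the theorem. Indeed, applied to balls it gives $V(x,s)\ge cs^3$ for $s\le m_0^{1/3}$, and then $r(x)\ge cm_0^{1/3}$ by Proposition \ref{P1}.

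Suppose that (\ref{iso}) fails, and let $F$ minimize $P-I(m)$ in this class. Then $P\le m_0^{1/60}$. By (\ref{poly}),
\begin{equation}\label{big}
|F|\le P/\kappa\le m_0^{1/60}/\kappa\le\kappa/2,\qquad\lambda\ge P/|F|\ge\kappa|F|^{-a}.
\end{equation}
So $\lambda$ exceeds any prescribed power of $2/\kappa$ if $m_0$ is chosen accordingly. Define $t_0<1$ by $\lambda t_0^{k+1}=T$.

\emph{The surface $\Sigma$ meets $\{t\ge t_0\}$.} Suppose not. If $F$ contains a point $y$ with $t(y)\ge2t_0$, then it contains $B(y,t_0/2)$, and integrating (\ref{poly}) gives $|F|\ge(c\kappa t_0)^{1/a}$. If it contains no such point, then
\[
\kappa|F|^{1-a}\le P\le\lambda(2t_0)^k|F|=2^kT|F|/t_0,
\]
which gives the same bound. Since $t_0^{1/a}\ge1/\lambda$, we get
\[
1\ge\lambda^2P\ge\lambda^2\kappa|F|\ge c\kappa^{1+1/a}\lambda.
\]
This contradicts (\ref{big}).

\emph{The contradiction.} Take $z\in\Sigma$ with $t(z)\ge t_0$, and put $h_0=\lambda t(z)^k$. Then $h_0t(z)\ge T$ and $\lambda^{1/(k+1)}\le h_0\le\lambda$. Let $L=T/(8kh_0)$. On $B(z,2L)$ the function $t^k$ is within a factor $2$ of $t(z)^k$, and this ball has volume at most $\kappa/2$. So $F$ is $2h_0$-minimizing in it.

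By (\ref{dens}), each $y\in\Sigma\cap B(z,L)$ satisfies $P\ge c\min\{r(y),1/h_0\}^2$. With (\ref{lam}) this gives $h_0r(y)\le C\eta_0^{3/2}$. For small $\eta_0$ all these points are $\delta_0$-necks by Proposition \ref{P2}, and Proposition \ref{P4} applies.

On $B(z,L)$ we have $H\ge h_0/4\ge T/4$ and $|\nabla h|\le Ckh_0^2/T$. For large $T$, the right side of (\ref{stab}) is therefore at least $h_0^2\int\psi^2/100$. Now (\ref{small}) gives $h_0^2\le C(kh_0/T)^2$, which is false for large $T$.
\end{proof}

\subsection{Non-negative and positive scalar curvature.}

\begin{Theorem}\label{T3}
Assume (\ref{H}).
\begin{enumerate}
\item If $R_0=0$ and $|M|\le V_0$, then $M$ is compact, and $1/\inf r$ and $\operatorname{diam}M$ are bounded in terms of $p,\Lambda,r_0,V_0$.
\item If $R_0>0$, then $1/\inf r$ is bounded in terms of $p,R_0,\Lambda,r_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Item 1.} Let $B_0$ be a Euclidean ball of numeric radius in the coordinate patch around $o$. Take $t\equiv1$, and let $m_0$ be small in terms of $V_0$. We claim that $P(F)\ge I(|F|)$ whenever $|F\cap B_0|\le|B_0|/2$.

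If not, $P-I$ has a negative infimum in this class, and it is attained because $M$ has finite volume. The minimizer $F$ has $P\le m_0^{1/60}V_0^{13/20}$, which is small. The relative isoperimetric inequality in $B_0$ gives $|F\cap B_0|\le|B_0|/4$. So $\Sigma=\partial F$ is non-empty, and $F$ is $\lambda$-minimizing in all balls of a small numeric radius. By (\ref{dens}) and (\ref{lam}), $r\le C\sqrt P$ and $\lambda r\le C\eta_0^{3/2}$ on $\Sigma$. Hence all points of $\Sigma$ are $\delta_0$-necks. Since $R\ge0$ and $H$ is a positive constant, (\ref{stab}) contradicts (\ref{small}) for large $L$.

The claim bounds $r$ below, as in the proof of Theorem \ref{T2}. Counting disjoint unit balls then bounds the diameter.

\emph{Item 2.} After scaling, $R\ge4\rho$ for some $\rho\in(0,1]$. By Theorem \ref{T2} it suffices to show that every point $x$ lies within a distance $D(\rho)$ of a point where $r\ge\delta$, for a numeric $\delta$. Suppose not, and let $\theta$ be a small numeric constant.

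If $D$ is large, a cotangent of the smoothed distance from $x$ gives a function $h$ on an annular region in $B(x,D)$ with $|\nabla h|\le\theta h^2+\rho$, tending to $+\infty$ and $-\infty$ at the inner and outer boundary. Both boundaries are non-empty, since $o\notin B(x,D)$. By \cite{G,CL} there is a minimizer $E$ of $P(E)-\int_Eh$ with a non-empty compact boundary $\Sigma$ inside this region. Its stability inequality gives
\begin{equation}\label{pos}
\int_\Sigma|\nabla\psi|^2+K\psi^2\ge\int_\Sigma\big(\tfrac12R+\tfrac34h^2-|\nabla h|\big)\psi^2\ge\rho\int_\Sigma\psi^2.
\end{equation}

Let $z\in\Sigma$ and $b=\max\{|h(z)|,\delta'/(2r(z))\}$. For small $\delta$ we have $\rho\le\theta b^2$, so $|h-h(z)|\le b/2$ on $B(z,c/(\theta b))$. If $b=|h(z)|$, apply Proposition \ref{P3} to $E$ or its complement, with $s=\delta'/(2b)$. For small $\theta$ it shows that $z\notin\Sigma$, which is absurd. So $b=\delta'/(2r(z))$, and $|h|\le\delta'/r(z)$ on $B(z,r(z)/\delta')$. By Proposition \ref{P2} all points of $\Sigma$ are $\delta_0$-necks, and (\ref{pos}) contradicts (\ref{small}).
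\end{proof}

Theorems \ref{T2} and \ref{T3} contain all three items of Conjectures 1 and 3 of \cite{R2}.

\subsection{Compactness, and the role of the hypotheses.}

\begin{Corollary}
Every sequence of pointed manifolds satisfying (\ref{H}) has a subsequence that converges, weakly in $W^{2,p}$ and strongly in $C^\alpha$ on compact sets, to a complete three-manifold. Only finitely many diffeomorphism types satisfy (\ref{H}) together with a diameter bound. If $R_0\ge0$, a volume bound may replace the diameter bound.
\end{Corollary}

\begin{proof}
By Theorem \ref{T2} and (B), the harmonic radius is bounded below on every ball $B(o,D)$. By (A) and a chaining argument, these balls are covered by a bounded number of harmonic charts. The convergence theorem of \cite{Pe} now applies. The last assertion follows from Theorem \ref{T3}.
\end{proof}

Yang's metrics show that the bound on $R$ cannot be dropped, and hyperbolic cusps show that exponential decay occurs. The theorems fail for $p=3/2$. To see this, take a metric on $\R^3$ with $R\ge0$ that is Schwarzschild outside a compact set and contains a long thin cylinder, and scale it down. The integral of $|Ric|^{3/2}$ is unchanged. But $r\to0$ on the cylinder, while $r$ stays bounded below at distance one from it.

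On a space-like slice of mean curvature $k$ in a space-time with non-negative energy density, the constraint equation gives $R\ge-\frac23k^2$. So on slices with bounded mean curvature and bounded $L^2$ Ricci curvature, the volume radius at one point controls the volume radius at any bounded distance. This is the use that \cite{R2} had in view.

\section{A proof of Theorem \ref{T1}.}\label{S4}

We return to the setting of Section \ref{S2}. The function $w$ will be the logarithm of the length of a vector field that generates the short loops. We need its normal derivative on a neck to be a principal curvature, up to a divergence and to errors that are \emph{quadratic} in the curvature. These errors are summable for every $p>3/2$.

\subsection{Charts with small error.}

\begin{Lemma}\label{L1}
Let $z$ be a $\delta_0$-neck of $\Sigma$, and scale so that $r(z)=1$. Let $e$ be a unit tangent field on $\Sigma\cap B(z,T_0)$, and put
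\[
\Theta^2=\int_{\Sigma\cap B(z,T_0)}(|A|^2+|\nabla^\Sigma e|^2)\,dA+\Big(\int_{B(z,T_0)}|Ric|^p\Big)^{2/p}.
\]
Then every $y\in B(z,20)$ has a chart of size $10^3$ and error at most $C\min\{\delta_0,\Theta\}$.
\end{Lemma}

\begin{proof}
Recentring the chart of the neck gives error $C\delta_0$. So we may assume $\Theta\le\delta_0$. Let $U$ be the box of size $10^4$ in that chart.

Complete $e$ and $n$ to an orthonormal frame along $\Sigma$. Extend it to $U$ by parallel transport along the vertical lines, and let $\theta^1,\theta^2,\theta^3$ be the dual coframe. Commuting derivatives, we see that on each vertical line $|\nabla\theta^a|$ is bounded by a multiple of $|A|+|\nabla^\Sigma e|$ at the foot of the line, plus the integral of $|Rm|$ along it. Since $|Rm|\le C|Ric|$ and $p\le2$,
\[
\|\nabla\theta^a\|_{L^p(U)}\le C\Theta.
\]

Reflect $U$ across its faces to obtain a flat three-torus. Hodge theory there, with $W^{1,p}\subset L^2$, gives a closed form on $U$ at $L^2$ distance at most $C\|d\theta^a\|_{L^p}$ from $\theta^a$. Subtract from it the differential of the solution of a Dirichlet problem, so that it becomes co-closed for $g$. We obtain closed and co-closed forms $\xi^a$ with $\|\xi^a-\theta^a\|_{L^2}\le C\Theta$. Locally they are differentials of harmonic functions, so they are bounded in the interior.

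The forms $\xi^a-\theta^a$ and the tensors $\nabla\xi^a$ satisfy elliptic systems of curl--divergence type:
\[
|(d+d^*)(\xi^a-\theta^a)|\le C|\nabla\theta^a|,\qquad|d^\nabla\nabla\xi^a|+|\operatorname{div}\nabla\xi^a|\le C|Rm||\xi^a|.
\]
Their principal coefficients are bounded in $C^\alpha$, and the Christoffel symbols are bounded in $L^q$ with $q=3p/(3-p)>3$. Interior $L^p$ estimates, applied to the two systems in turn, give $\|\nabla\xi^a\|_{W^{1,p}}\le C\Theta$ away from $\partial U$.

The matrix $G=(\langle\xi^a,\xi^b\rangle)$ is within $C\Theta$ of the identity in $L^1$, and $\nabla G$ is $O(\Theta)$ in $L^q$. Since $2p\le q$, it follows that $G$ is within $C\Theta$ of the identity in $W^{2,p}\cap C^0$. In the same way, after a constant rotation, $\xi=(\xi^1,\xi^2,\xi^3)$ is uniformly $C\delta_0$-close to the flat coframe of $U$.

Let $\Gamma'$ be the group of periods of $\xi$. Integration of $\xi$ defines a map to $\R^3/\Gamma'$ that is $C^1$-close to an affine embedding. So it is an embedding away from $\partial U$. In these coordinates the metric is $G^{-1}$. Recentring and scaling the inverse map gives the required charts.
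\end{proof}

\subsection{The function $w$.}

\begin{Proposition}\label{P6}
There are smooth functions $w$ and $\cR\geq0$ satisfying (\ref{wR}) with the following property. Let $\Sigma'$ be an open subset of $\Sigma=\partial E$ that consists of $\delta_0$-necks. Then there are a smooth tangent field $Y$ and a function $\cE\ge0$ on $\Sigma'$ with
\begin{equation}\label{dw}
|\partial_nw-\dv Y|\le C(|A|+r\cE^2),\qquad|Y|\le C\min\{1,r\cE\},\qquad|\nabla w|\le C\cE.
\end{equation}
Moreover, for $z\in\Sigma'$, $r=r(z)$, and any unit tangent field $e$ on $\Sigma\cap B(z,T_0r)$,
\begin{equation}\label{E}
\int_{\Sigma'\cap B(z,r)}\cE^2\le C\min\Big\{1,\ r^2+r^3\inf_{B(z,r)}\cR+\int_{\Sigma\cap B(z,T_0r)}(|A|^2+|\nabla^\Sigma e|^2)\Big\}.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: construction.} Choose points $y_i$, with $r_i=r(y_i)$, such that the balls $B(y_i,r_i)$ cover $M$ and the balls $B(y_i,r_i/5)$ are disjoint. Fix a small numeric $\eta_1$, with $\delta_0\ll\eta_1$. Call $i$ \emph{good} if $r_i<1$ and $y_i$ has a chart of size $10^3$ and error at most $\eta_1$. If $i$ is not good, put $w_i=\log r_i$, and let $\tilde\chi_i\ge0$ be a smooth function, positive on $B(y_i,r_i)$ and supported in $B(y_i,2r_i)$.

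If $i$ is good, choose such a chart whose error $\eta_i$ exceeds the infimum of all possible errors by at most $r_i$. Let $\Gamma_i$ be its group and $\ell_i$ the length of a shortest vector. For $v\in\Gamma_i$ let $X_{i,v}$ be the constant vector field $v$ in this chart. Its orbits are closed, with period one.

Fix a smooth function $\vartheta\ge0$ on $(0,\infty)$ with $\vartheta(1)=1$, $\vartheta'<0$ on $(0,2)$ and $\vartheta=0$ on $[2,\infty)$. Define $w_i$ by
\[
\sum_{v\in\Gamma_i\setminus0}\vartheta\big(e^{-w_i}|X_{i,v}|_g\big)=1.
\]
Then $e^{w_i}$ lies between $\frac12\min_v|X_{i,v}|$ and $\min_v|X_{i,v}|$. So only vectors with $|v|\le2.1\ell_i$ contribute. Call $v\ne0$ \emph{short} if $|v|\le2.5\ell_i$. By the implicit function theorem, $w_i$ is a universal smooth function of the boundedly many variables $\log|X_{i,v}|$, $v$ short, with bounded first and second derivatives.

The vectors of $\Gamma_i$ of length at most $3\ell_i$ span a circle or two-torus of translations of the model. Take a fixed bump function on $\R^3$, positive on $\overline B(0,2)$ and supported in $B(0,3)$. Sum it over $\Gamma_i$ and average it over that circle or torus. This gives an invariant function $\tilde\chi_i$ with bounded derivatives in the chart. It is supported in $B_N(0,10)$ and is at least $c$ on $B(y_i,r_i)$.

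With $T_1$ a large numeric constant, put
\[
\chi_i=\frac{\tilde\chi_i}{\sum_j\tilde\chi_j},\qquad w=\sum_i\chi_iw_i,\qquad\cR=\sum_i\chi_ir_i^{-3}\int_{B(y_i,T_1r_i)}|Ric|^p.
\]
By Proposition \ref{P1} the balls $B(y_i,T_1r_i)$ have bounded overlap, and (\ref{wR}) holds. Also
\begin{equation}\label{Rlow}
\int_{B(z,T_0r(z))}|Ric|^p\le Cr(z)^3\inf_{B(z,r(z))}\cR.
\end{equation}

\emph{Step 2: the function $\cE$.} Let $z\in\Sigma'$, and let $\Theta_1^2$ be the second entry of the minimum in (\ref{E}). From now on we scale $g$ so that $r(z)=1$. We also scale the models so that the flat coframe $\xi_i=(\xi_i^1,\xi_i^2,\xi_i^3)$ of each chart is almost orthonormal for $g$.

If $\operatorname{supp}\chi_i$ meets $B(z,1)$, then $y_i$ lies in the chart of the neck by Proposition \ref{P1}. So $0.9\le r_i\le1.1$ and $y_i\in B(z,20)$. By Lemma \ref{L1} and (\ref{Rlow}), $i$ is good and $\eta_i\le C\min\{\delta_0,\Theta_1\}$. For short $v$ put $b_{i,v}=\langle v,\xi_i(n)\rangle$. At each point define
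\[
\cE=\sum_i\Big(\eta_i/r_i+|\nabla\xi_i|+r_i^{-2}\sum_{v\ \rm short}|b_{i,v}|\Big),
\]
summing over those $i$ whose support contains the point. The powers of $r_i$ make this definition independent of the scaling.

For $p\ge3/2$, functions in $W^{1,p}$ have traces in $L^2$ on Lipschitz graphs. So $\nabla\xi_i$ has norm at most $C\eta_i$ in $L^2(\Sigma_1)$, where $\Sigma_1$ is the part of $\Sigma$ in the box of size $50$ of the neck. By the Poincar\'e inequality, the $\R^3$-valued function $\xi_i(n)$ is within $C\Theta_1$ of a constant $\bar n$ in $L^2(\Sigma_1)$.

Each short $v$ is the period of $\xi_i$ along a family of loops $\gamma\subset\Sigma_1$, namely the graphs over parallel closed geodesics of $S$. Along them $\langle\xi_i(n),\xi_i(\gamma')\rangle=O(\eta_i)$. Integrating over $\gamma$ and averaging over the family gives $|\langle\bar n,v\rangle|\le C\Theta_1$. Hence $\|b_{i,v}\|_{L^2(\Sigma_1)}\le C\Theta_1$. Since also $|b_{i,v}|\le C$, we obtain (\ref{E}).

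\emph{Step 3: one chart.} Drop the index $i$. Let $X=X_v$, let $X^\top$ be its tangential part along $\Sigma$, and let $Z$ be the vector field dual to the closed form $\langle v,\xi\rangle$. Then $b_v=\langle Z,n\rangle$ and $Z=X^\top+O(\cE)$. Also $\dv X^\top=O(\cE+|A|)$.

With $G=(\langle\xi^a,\xi^b\rangle)$ we have $|X|^2=v^TG^{-1}v$ and $|Z|^2=v^TGv$. Hence $d|X|^2=-d|Z|^2+O(\cE^2)$. Since $\nabla Z$ is symmetric,
\[
\tfrac12\partial_n|Z|^2=\langle\nabla_ZZ,n\rangle=\langle\nabla_{X^\top}Z,n\rangle+O(\cE^2)=X^\top(b_v)+O(|A|+\cE^2).
\]
The derivatives of $w_i$ with respect to the variables $\log|X_v|$ are within $C\eta_i$ of constants. Therefore there are bounded constants $c_{i,v}$ with
\begin{equation}\label{one}
\partial_nw_i=\sum_{v\ \rm short}c_{i,v}\,X_{i,v}^\top(b_{i,v})+O(|A|+\cE^2),\qquad|\nabla w_i|\le C\cE.
\end{equation}

\emph{Step 4: two charts.} Suppose that the supports of $\chi_i$ and $\chi_j$ share a point of $\Sigma'$, and put $\eta=\eta_i+\eta_j$. We work on the box of size $50$ of chart $i$, which lies in chart $j$. The functions $\langle\xi_i^a,\xi_j^b\rangle$ have gradients $O(\eta)$ in $L^q$ with $q>3$. So $\xi_j=B\xi_i+O(\eta)$ uniformly, for a constant orthogonal matrix $B$.

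For short $v\in\Gamma_i$ let $v'\in\Gamma_j$ be the period of $\xi_j$ along the orbits of $X_{i,v}$. Then $v'=Bv+O(\eta)$ and $|v'|\le3\ell_j$. By symmetry, every vector that contributes to $w_j$ arises in this way.

Put $D=\xi_j(X_{i,v})-v'=O(\eta)$. Expanding $|X_{i,v}|^2$ in chart $j$ gives
\[
\log|X_{i,v}|-\log|X_{j,v'}|=\langle v',D\rangle/|v'|^2+O(\eta^2).
\]
The closed form $\sigma=\langle v',\xi_j\rangle/|v'|^2$ is within $C\eta$ of a form that is constant in chart $i$. On the box we can therefore write $\sigma=\sigma_0+df_{ij,v}$, with $\sigma_0$ constant and $|f_{ij,v}|+|df_{ij,v}|\le C\eta$. Integration over an orbit gives $\sigma_0(X_{i,v})=1$. So $\langle v',D\rangle/|v'|^2=X_{i,v}(f_{ij,v})$. Since $X_{i,v}=X_{i,v}^\top+O(\cE)$ on $\Sigma'$, there are bounded constants $c'_{i,v}$ with
\begin{equation}\label{two}
w_i-w_j=\sum_{v\ \rm short}c'_{i,v}\,X_{i,v}^\top(f_{ij,v})+O(\cE^2),\qquad|w_i-w_j|\le C\cE.
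\end{equation}

\emph{Step 5: summation.} The function $\tilde\chi_j$ is invariant under $X_{j,v'}=X_{i,v}^\top+O(\cE)$, and its Hessian differs from its Hessian in chart $j$ by $O(\cE)$. It follows that on $\Sigma'\cap\operatorname{supp}\chi_i$, for all $j$,
\begin{equation}\label{inv}
X_{i,v}^\top(\chi_j)=O(\cE),\qquad X_{i,v}^\top(\partial_n\chi_j)=O(\cE+|A|).
\end{equation}
Insert (\ref{one}) and (\ref{two}) in the identity
\[
\nabla w=\sum_i\chi_i\nabla w_i+\sum_{i,j}(w_i-w_j)\,\chi_j\nabla\chi_i.
\]
We find $|\nabla w|\le C\cE$. We also find that, up to $O(|A|+\cE^2)$, $\partial_nw$ is a sum of constant multiples of terms $a\,X^\top(f)$. Here $a$ is $\chi_i$ or $\chi_j\partial_n\chi_i$, and $f$ is $b_{i,v}$ or $f_{ij,v}$, so that $|f|\le C\min\{1,\cE\}$. By (\ref{inv}),
\[
a\,X^\top(f)=\dv(afX^\top)-f\big(X^\top(a)+a\dv X^\top\big)=\dv(afX^\top)+O(|A|+\cE^2).
\]
Each field $afX^\top$ is supported in $\operatorname{supp}\chi_i$ and does not depend on $z$. Their sum, with the same constant coefficients, is the field $Y$. Undoing the scaling gives (\ref{dw}).
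\end{proof}

\subsection{End of the proof.}

Take $w$ and $\cR$ from Proposition \ref{P6}. Since $\tau<0$ and $\beta<1/2$,
\begin{equation}\label{Phi}
1\le\Phi'\le2+\beta|h_\tau|,\qquad|\Phi''|\le\Phi',\qquad\Phi'\le Cr^{-1/2}.
\end{equation}
We choose $\beta$ first and $\tau_0$ afterwards. The constants $C$ in Step 2 depend on neither.

\emph{Step 1: the surface consists of necks.} Let $y\in B(z,1)\setminus E$ and put $b=w(y)-\tau$. We claim that $b\,r(y)<\delta'/2$ if $|\tau_0|$ is large. Suppose not. Then $b\to\infty$ as $\tau_0\to-\infty$, because an upper bound for $b$ would bound $r(y)$, and hence $\tau$, from below.

Put $s=\delta'/(2b)\le r(y)$, and let $T$ be the number that Proposition \ref{P3} assigns to $\delta'/4$. Either $Ts\le r(y)$, or $r(y)<Ts$ is small. In both cases Proposition \ref{P1} bounds the oscillation of $w$ on $B(y,Ts)$. So $h_\tau\ge b/2=\delta'/(4s)$ there, and Proposition \ref{P3} gives $y\in E$. This proves the claim.

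The claim implies that $r\le r_*$ on $B(z,1)\setminus E$, where $r_*\to0$ as $\tau_0\to-\infty$. This proves item 1. For $y\in\Sigma\cap B(z,1)$ we have, on $B(y,r(y)/\delta')$,
\[
-C(\delta',\beta)\,r(y)^{-1/2}\le h_\tau\le\frac{\delta'}{2r(y)}+C(\delta',\beta).
\]
So $|h_\tau|\le\delta'/r(y)$ there if $r_*$ is small. By Proposition \ref{P2}, all points of $\Sigma\cap B(z,1)$ are $\delta_0$-necks.

\emph{Step 2: the energy on the tube.} Apply Proposition \ref{P4} with $L=1$. Put
\[
u=\log\phi,\qquad\mathcal G=|\nabla u|^2+|\nabla\omega|^2+|A|^2+H^2,\qquad q=\int_{\Sigma\cap B(z,1)}\cR\,\phi\,dA.
\]
From (\ref{tube}), (\ref{lapse}) and $R\ge-1$ we get
\begin{equation}\label{en}
\int\zeta^2\big(\tfrac14\mathcal G+\Phi'e^{-u}\big)d\mu\le C-\int\zeta^2\Phi'\,\partial_nw\,d\mu.
\end{equation}
Insert (\ref{dw}) and integrate $\dv Y$ by parts against $\zeta^2\Phi'e^{-\omega}dA$. Using $|Y||\nabla w|\le Cr\cE^2$, we bound the last term of (\ref{en}) by
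\[
C\int\Phi'\zeta\big(|\nabla\zeta|+\zeta|\nabla\omega|+\zeta|A|\big)d\mu+C\int\zeta^2\Phi'r\cE^2d\mu=:J_1+J_2.
\]
By Young's inequality, $J_1\le C+\frac1{32}\int\zeta^2\mathcal G\,d\mu+C\int\zeta^2\Phi'^2d\mu$. By (\ref{Phi}), $\Phi'^2\le8+2\beta^2H^2$. We fix $\beta$ so small that
\[
J_1\le C+\tfrac1{16}\int\zeta^2\mathcal G\,d\mu.
\]

To estimate $J_2$, consider the blocks on which $\zeta\not\equiv0$, and put
\[
\zeta_k=\inf_{Q_k^*}\zeta,\qquad\Phi_k'=\sup_{Q_k}\Phi',\qquad m_k=\sup_{y\in Q_k}\ r(y)^3\inf_{B(y,r(y))}\cR.
\]
On $Q_k$ we have $\zeta\le\zeta_k+Cr_k$ and $\Phi'\approx\Phi_k'$. Cover $Q_k$ by boundedly many balls $B(y,r(y))$ with $y\in Q_k$. Both bounds in (\ref{E}), with item 3 of Proposition \ref{P4}, give
\[
J_2\le C\sum_k\Phi_k'\Big(r_k^2+\zeta_k^2\,r_k\int_{Q_k^*}\mathcal G\,d\mu+\zeta_k^2\,m_k\Big).
\]
Since $\Phi_k'r_k\le Cr_*^{1/2}$ and $\sum r_k\le C$, the first two terms contribute at most $C+Cr_*^{1/2}\int\zeta^2\mathcal G\,d\mu$.

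For the third term, note that $\cR\ge c\,m_kr_k^{-3}$ on a subset $Q_k'\subset Q_k$ of area at least $cr_k^2$. Hence $m_k\int_{Q_k'}\phi\,dA\le Cqr_k^3$. By Cauchy--Schwarz, $\int_{Q_k'}\phi\,dA\int_{Q_k'}\phi^{-1}dA\ge cr_k^4$. Therefore
\[
m_k\le Cq\int_{Q_k}e^{-u}d\mu,
\]
and the third term contributes at most $Cq\int\zeta^2\Phi'e^{-u}d\mu$.

We may assume that $q$ is less than a small numeric constant, since otherwise (\ref{main}) already holds. We fix $\tau_0$ so that $r_*$ is small. Then $J_1$ and $J_2$ are absorbed in (\ref{en}), and
\begin{equation}\label{fin}
\int_{\{\zeta=1\}}\big(|\nabla u|^2+e^{-u}\big)d\mu\le C.
\end{equation}

\emph{Step 3: the speed at $z$.} Let $u_k$ be the mean of $u$ over $Q_k$ with respect to $dx\,d\theta$. The run of blocks on which $\zeta=1$ has $\mu$-measure at least $c$. By (\ref{fin}) and Jensen's inequality, $u_k\ge-C$ for one of these blocks. The Poincar\'e inequality and the conformal invariance of the Dirichlet integral give
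\[
|u_{k+1}-u_k|^2\le Cr_k\int_{Q_k\cup Q_{k+1}}|\nabla u|^2d\mu.
\]
By Cauchy--Schwarz, $\sum r_k\le C$ and (\ref{fin}), the sum of $|u_{k+1}-u_k|$ over the run is at most $C$. So $u_0\ge-C$, and Jensen's inequality gives $\int_{Q_0}\phi\,dA\ge c\,r(z)^2$. The block $Q_0$ is immersed in $B(z,Cr(z))$ with bounded multiplicity. This proves (\ref{main}). \qed

\end{document}
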